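\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Bd}{{\mathbb B}_{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bfT}{\boldsymbol{T}}
\newcommand{\tT}{\widetilde{\boldsymbol{T}}}
\newcommand{\tH}{\widetilde{\mathcal H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Characteristic functions from a projection]{Characteristic functions and the complete Nevanlinna-Pick property: a short proof}
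\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhattacharyya and Jindal showed that an admissible kernel $k$ on the Euclidean unit ball is an irreducible complete Nevanlinna-Pick kernel exactly when every pure $1/k$-contraction admits a characteristic function, and that it is enough to test the zero tuple. This note gives a short proof.

A characteristic function is written down as an explicit row times a constant orthogonal projection, and one multiplication verifies it. The converse is a comparison of Taylor coefficients. No dilation theorem, invariant subspace, factorization theorem or joint spectrum is used. Neither admissibility of the kernel nor purity of the tuple is needed.
\end{abstract}

\maketitle

\section{Introduction}

We reprove the main theorem of Bhattacharyya and Jindal \cite[Theorem 3.4]{BJ}, which is contained in Theorem \ref{main} below. The present section recalls the definitions and the one outside result that the proof quotes. The proof itself consists of Lemma \ref{gram} and Section \ref{sec:char}.

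\subsection{Unitarily invariant kernels}
Let $\Bd$ be the open unit ball of $\mathbb C^d$. Throughout, $k$ is a \emph{unitarily invariant kernel}, that is,
\[
k(z,w)=\sum_{n\ge0}a_n\la z,w\ra^n=\sum_{\alpha}a_\alpha z^\alpha\overline{w}^{\alpha}\qquad(z,w\in\Bd)
\]
with $a_0=1$ and all $a_n>0$. Here $\alpha$ runs over $\mathbb Z_+^d$ and $a_\alpha=a_{|\alpha|}\,|\alpha|!/\alpha!$. Define real numbers $b_n$ by
\[
\Big(\sum_{n\ge0}a_nt^n\Big)^{-1}=1-\sum_{n\ge1}b_nt^n\qquad\text{for $t$ near $0$},
\]
and put $b_\alpha=b_{|\alpha|}\,|\alpha|!/\alpha!$ for $\alpha\neq0$. The substitution $t=x_1+\dots+x_d$ gives an identity of formal power series in commuting variables,
\begin{equation}\label{formal}
\Big(\sum_\alpha a_\alpha x^\alpha\Big)\Big(1-\sum_{\alpha\ne0}b_\alpha x^\alpha\Big)=1.
\end{equation}
If $k$ has no zeros, then $(\sum a_nt^n)^{-1}$ is analytic in the whole unit disc, so that
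\begin{equation}\label{recip}
1-\frac1{k(z,w)}=\sum_{\alpha\ne0}b_\alpha z^\alpha\overline{w}^{\alpha}\qquad(z,w\in\Bd).
\end{equation}

Let $H_k$ be the Hilbert space with reproducing kernel $k$, and let $k_w=k(\cdot,w)$. For a Hilbert space $\cE$, we regard $H_k\otimes\cE$ as the space of analytic $\cE$-valued functions $f=\sum c_\alpha z^\alpha$ on $\Bd$ with $\|f\|^2=\sum\|c_\alpha\|^2/a_\alpha<\infty$. The vectors $k_w\otimes\xi$ span a dense subspace, and
\[
\la f,k_w\otimes\xi\ra=\la f(w),\xi\ra\qquad(w\in\Bd,\ \xi\in\cE).
\]
A function $\theta:\Bd\to\cB(\cE,\cF)$ is a \emph{multiplier} if $M_\theta f=\theta f$ defines a bounded operator from $H_k\otimes\cE$ to $H_k\otimes\cF$.

\subsection{\texorpdfstring{$1/k$}{1/k}-contractions}
Let $\bfT=(T_1,\dots,T_d)$ be a tuple of commuting bounded operators on a Hilbert space $\cH$. Write $\bfT^\alpha=T_1^{\alpha_1}\cdots T_d^{\alpha_d}$ and $\bfT^{*\alpha}=(\bfT^\alpha)^*$.

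\begin{definition}
The tuple $\bfT$ is a \emph{$1/k$-contraction} if $\sum_{\alpha\ne0}b_\alpha\bfT^\alpha\bfT^{*\alpha}$ converges strongly and its sum is at most $I$. Its defect operator and defect space are then
\[
\Delta_{\bfT}=\Big(I-\sum_{\alpha\ne0}b_\alpha\bfT^\alpha\bfT^{*\alpha}\Big)^{1/2},\qquad \cD=\overline{\operatorname{Ran}}\,\Delta_{\bfT}.
\]
It is \emph{pure} if, in addition, $\sum_\alpha a_\alpha\bfT^\alpha\Delta_{\bfT}^2\bfT^{*\alpha}=I$ in the strong operator topology.
\end{definition}

We write $\Delta$ for $\Delta_{\bfT}$ viewed as an operator from $\cH$ to $\cD$, so that $\Delta^*\Delta=\Delta_{\bfT}^2$. To each $h\in\cH$ one attaches the $\cD$-valued power series
\begin{equation}\label{V}
V_{\bfT}h=\sum_\alpha a_\alpha z^\alpha\,\Delta\bfT^{*\alpha}h.
\end{equation}
Its squared norm is $\sum a_\alpha\|\Delta\bfT^{*\alpha}h\|^2$. So for a pure tuple, $V_{\bfT}:\cH\to H_k\otimes\cD$ is an isometry by definition.

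In \cite{BJ} the kernel is assumed to be \emph{admissible}, meaning that the coordinate multiplications on $H_k$ are bounded and form a $1/k$-contraction. We do not make this assumption.

\subsection{Complete Nevanlinna-Pick kernels}
These are the kernels for which the matrix version of Pick's theorem holds.

\begin{definition}
We call $k$ a \emph{unitarily invariant CNP kernel} if it has the following two properties.
\begin{enumerate}
\item It is irreducible: $k$ has no zeros, and $k_v,k_w$ are linearly independent for $v\ne w$.
\item Given finitely many points $\lambda_i\in\Bd$ and matrices $W_i$ of any common size with $[(I-W_iW_j^*)k(\lambda_i,\lambda_j)]_{i,j}\ge0$, some multiplier $\varphi$ with $\|M_\varphi\|\le1$ satisfies $\varphi(\lambda_i)=W_i$ for all $i$.
\end{enumerate}
\end{definition}

As in \cite{BJ}, this definition is used only through its standard reformulation, a special case of the theorem of McCullough, Quiggin and Agler--McCarthy \cite{McC,Q,AM}. The form below is \cite[Lemma 2.3]{H}.

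\begin{lemma}\label{cnp}
The kernel $k$ is a unitarily invariant CNP kernel if and only if $b_n\ge0$ for every $n\ge1$.
\end{lemma}

\section{Existence of the characteristic function}

The characteristic function of Sz.-Nagy and Foias \cite{NF} was carried over to commuting row contractions in \cite{BES}, and to tuples associated with complete Nevanlinna-Pick kernels in \cite{BB} and \cite{BJ}. Versions for pairs of kernels are studied in \cite{BJ2} and \cite{GLTZ}. In \cite{BJ}, one property of the classical function is taken as the definition.

\begin{definition}\label{admit}
A $1/k$-contraction $\bfT$ \emph{admits a characteristic function} if \eqref{V} defines a bounded operator $V_{\bfT}:\cH\to H_k\otimes\cD$ and
\[
V_{\bfT}V_{\bfT}^*+M_\theta M_\theta^*=I
\]
for some Hilbert space $\cE$ and some analytic multiplier $\theta:\Bd\to\cB(\cE,\cD)$. Any such $\theta$ is called a characteristic function of $\bfT$.
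\end{definition}

For pure tuples, $V_{\bfT}$ is always bounded and this is \cite[Definition 2.5]{BJ}.

\subsection{The known routes}
We know of three earlier ways to obtain $\theta$.

The proof of \cite[Theorem 3.4]{BJ} starts from the dilation theorem of Arazy and Engli\v{s} \cite{AE} and derives a factorization criterion for positive operators. From this it deduces that a pure tuple admits a characteristic function exactly when the shift restricted to $\operatorname{Ker}V_{\bfT}^*$ is a $1/k$-contraction. Both directions of the theorem rest on that equivalence. Its analogue for $\mathbb K$-invariant kernels appears in \cite{EHP}.

Section 4 of \cite{BJ} treats CNP kernels again, with a formula of Sz.-Nagy--Foias type. That argument uses a separate estimate for $V_{\bfT}$, the Taylor spectrum and its functional calculus, a second defect operator, and a kernel identity whose computation is left to the reader.

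The shortest of the three routes applies the Beurling theorem of McCullough and Trent \cite{McT} to $\operatorname{Ker}V_{\bfT}^*$; the deduction is written out in \cite[proof of Theorem 1.4]{GLTZ}. With the short proof of the Beurling theorem due to Clou\^atre, Hartz and Schillo \cite{CHS}, the steps are as follows. One shows that $\operatorname{Ker}V_{\bfT}^*$ is invariant. One applies the positivity criterion for multipliers twice, on $H_k$ and on this subspace. One factors the resulting operator-valued positive kernel, and finally passes from an identity of kernels to an identity of operators. This route needs $\bfT$ to be pure.

We keep only the last of these steps.

\subsection{An identity of kernels}
The following lemma is standard; compare \cite[Lemma 2.1(b)]{CHS}.

\begin{lemma}\label{gram}
For functions $F:\Bd\to\cB(\cH,\cD)$ and $\theta:\Bd\to\cB(\cE,\cD)$, the following are equivalent.
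\begin{enumerate}
\item The formula $(Vh)(z)=F(z)h$ defines a bounded operator $V:\cH\to H_k\otimes\cD$, the function $\theta$ is a multiplier, and $VV^*+M_\theta M_\theta^*=I$.
\item For all $z,w\in\Bd$,
\begin{equation}\label{key}
F(z)F(w)^*+k(z,w)\,\theta(z)\theta(w)^*=k(z,w)I_{\cD}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Identity \eqref{key} says exactly that the assignment
\[
U:\ k_w\otimes\xi\ \longmapsto\ \big(F(w)^*\xi,\ k_w\otimes\theta(w)^*\xi\big)\in\cH\oplus(H_k\otimes\cE)
\]
preserves inner products, and hence that it extends to an isometry on $H_k\otimes\cD$. For $h\in\cH$ and $f\in H_k\otimes\cE$ we have
\[
\big\la(h,f),\,U(k_w\otimes\xi)\big\ra=\big\la F(w)h+\theta(w)f(w),\,\xi\big\ra .
\]
If (2) holds, this formula shows that $U^*(h,f)=Fh+\theta f$. So the row $[\,V\ \ M_\theta\,]=U^*$ is a coisometry, which is (1). If (1) holds, the same formula shows that the isometry $[\,V\ \ M_\theta\,]^*$ extends $U$, which gives (2).
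\end{proof}

\section{The characterization of unitarily invariant CNP kernels}\label{sec:char}

We now solve \eqref{key} for $\theta$ when the $b_n$ are non-negative, and then read off the converse from the same identity.

\subsection{Sufficiency}
Let $k$ be a unitarily invariant CNP kernel, so that all $b_\alpha\ge0$, and let $\bfT$ be a $1/k$-contraction on $\cH$. As in \cite[Section 4]{BJ}, put $\tH=\bigoplus_{\alpha\ne0}\cH$ and consider the rows
\[
Z(z)=\big(\sqrt{b_\alpha}\,z^\alpha I_{\cH}\big)_{\alpha\ne0},\qquad
\tT=\big(\sqrt{b_\alpha}\,\bfT^\alpha\big)_{\alpha\ne0}.
\]
By \eqref{recip} and the definition of $\Delta$, they are bounded operators from $\tH$ to $\cH$ with
\begin{equation}\label{rows}
Z(z)Z(w)^*=\Big(1-\frac1{k(z,w)}\Big)I_{\cH},\qquad \tT\tT^*=I_{\cH}-\Delta^*\Delta .
\end{equation}
In particular, $\|Z(z)\|<1$ and $\|\tT\|\le1$. The function $Z$ is analytic, because the squared norms $\sum_{n>N}b_n\|z\|^{2n}$ of its tails tend to zero locally uniformly. Hence
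\begin{equation}\label{F}
F(z)=\Delta\big(I-Z(z)\tT^*\big)^{-1}=\Delta\Big(I-\sum_{\alpha\ne0}b_\alpha z^\alpha\bfT^{*\alpha}\Big)^{-1}
\end{equation}
is an analytic $\cB(\cH,\cD)$-valued function on $\Bd$. Since the $T_i^*$ commute, we may put $x_i=z_iT_i^*$ in \eqref{formal}. This shows that the Taylor series of $F(z)h$ is the series $V_{\bfT}h$ of \eqref{V}.

\begin{thm}\label{suff}
Let $k$ be a unitarily invariant CNP kernel. Then every $1/k$-contraction $\bfT$ admits a characteristic function, namely
\begin{equation}\label{theta}
\theta(z)=\big[\,I_{\cD}-F(z)\Delta^*\quad\ F(z)\big(Z(z)-\tT\big)\,\big]:\ \cD\oplus\tH\to\cD .
\end{equation}
\end{thm}

\begin{proof}
Define two rows on $\cD\oplus\tH$ by
\[
C=\big[\,\Delta^*\quad\tT\,\big],\qquad G(z)=\big[\,I_{\cD}\quad F(z)Z(z)\,\big].
\]
By \eqref{rows}, $CC^*=I_{\cH}$, so $I-C^*C$ is an orthogonal projection. By \eqref{F},
\[
G(z)C^*=\Delta+F(z)Z(z)\tT^*=F(z).
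\]
The analytic function \eqref{theta} is therefore $\theta(z)=G(z)-F(z)C=G(z)(I-C^*C)$. Using \eqref{rows} once more, we get
\begin{align*}
\theta(z)\theta(w)^*&=G(z)(I-C^*C)G(w)^*\\
&=I_{\cD}+\Big(1-\frac1{k(z,w)}\Big)F(z)F(w)^*-F(z)F(w)^*\\
&=I_{\cD}-\frac{F(z)F(w)^*}{k(z,w)} .
\end{align*}
This is \eqref{key}. By Lemma \ref{gram}, $V_{\bfT}$ is bounded, $\theta$ is a multiplier and $V_{\bfT}V_{\bfT}^*+M_\theta M_\theta^*=I$.
\end{proof}

\begin{remark}
The idea behind this computation comes from realization theory. There one completes an isometric column, here $C^*$, to a coisometric block matrix by solving a Cholesky factorization problem, and takes the transfer function. See \cite[proof of Theorem 3.15]{BaBo} for the disc and \cite{BBF} for the Drury-Arveson space. The operator to be factored is the projection $I-C^*C$. Definition \ref{admit} leaves $\cE$ free, so the projection can serve as its own factor, and this gives \eqref{theta}.
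\end{remark}

\subsection{Necessity}
For any $k$, the zero tuple on a Hilbert space $\cH$ is a pure $1/k$-contraction with $\Delta=I_{\cH}$, and \eqref{V} sends $h$ to the constant function $h$.

\begin{thm}\label{main}
For a unitarily invariant kernel $k$ on $\Bd$, the following are equivalent.
\begin{enumerate}
\item The zero tuple on some non-zero Hilbert space admits a characteristic function.
\item $k$ is a unitarily invariant CNP kernel.
\item Every pure $1/k$-contraction admits a characteristic function.
\item Every $1/k$-contraction admits a characteristic function.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{suff} is $(2)\Rightarrow(4)$, and $(4)\Rightarrow(3)\Rightarrow(1)$ is immediate.

$(1)\Rightarrow(2)$: Let $\theta(z)=\sum_\alpha\theta_\alpha z^\alpha$ be a characteristic function of the zero tuple on $\cH\ne\{0\}$. Lemma \ref{gram}, with $F\equiv I_{\cH}$, gives
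\[
k(z,w)\big(I_{\cH}-\theta(z)\theta(w)^*\big)=I_{\cH}.
\]
So $k$ has no zeros, and by \eqref{recip},
\[
\theta(z)\theta(w)^*=\sum_{\alpha\ne0}b_\alpha z^\alpha\overline{w}^{\alpha}I_{\cH}.
\]
Comparing the coefficients of $z^\alpha\overline{w}^\alpha$, we find $b_\alpha I_{\cH}=\theta_\alpha\theta_\alpha^*\ge0$ for all $\alpha\neq 0$. Now (2) follows from Lemma \ref{cnp}.
\end{proof}

For admissible $k$, the equivalence of (1), (2) and (3) is \cite[Theorem 3.4]{BJ}. The implication $(2)\Rightarrow(4)$ is also due to Bhattacharyya and Jindal \cite[Theorem 4.11]{BJ}.

\begin{remark}
The proof of $(1)\Rightarrow(2)$ amounts to testing a Beurling representation on the functions that vanish at one point. This is a known device; compare the necessity part of \cite[Theorem 0.7]{McT} and \cite[Section 3]{GLTZ}.
\end{remark}

\section{The formula of Sz.-Nagy and Foias}

The proof of the characterization is complete. In this section we note that it also yields the particular characteristic function constructed in \cite{BJ}. We keep the notation of Theorem \ref{suff} and its proof, and put $D_{\tT}=(I-\tT^*\tT)^{1/2}$ and $\cD_{\tT}=\overline{\operatorname{Ran}}\,D_{\tT}$. Since $\tT$ is a contraction, the classical relation
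\begin{equation}\label{defect}
\tT D_{\tT}=\Delta_{\bfT}\tT
\end{equation}
holds; see \cite[(I.3.4)]{NF}. Together with its adjoint, it shows that $\tT\cD_{\tT}\subseteq\cD$ and $\tT^*\cD\subseteq\cD_{\tT}$.

\begin{corollary}[{\cite[Theorem 4.11]{BJ}}]
If $k$ is a unitarily invariant CNP kernel and $\bfT$ is a $1/k$-contraction, then
\[
\theta_{\bfT}(z)=\Big(-\tT+\Delta_{\bfT}\big(I-Z(z)\tT^*\big)^{-1}Z(z)D_{\tT}\Big)\Big|_{\cD_{\tT}}
\]
is a characteristic function of $\bfT$. In particular, $\|M_{\theta_{\bfT}}\|\le1$.
\end{corollary}

\begin{proof}
Define $J:\cD_{\tT}\to\cD\oplus\tH$ by $Jx=(-\tT x,\,D_{\tT}x)$. Then $\theta_{\bfT}(z)=G(z)J$ and $J^*(\xi,y)=-\tT^*\xi+D_{\tT}y$. By \eqref{defect},
\[
JJ^*(\xi,y)=\big(\xi-\Delta(\Delta^*\xi+\tT y),\ y-\tT^*(\Delta^*\xi+\tT y)\big)=(I-C^*C)(\xi,y).
\]
Hence $\theta_{\bfT}(z)\theta_{\bfT}(w)^*=\theta(z)\theta(w)^*$. So $\theta_{\bfT}$ satisfies \eqref{key}, and Lemma \ref{gram} applies.
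\end{proof}

\section*{Epilogue}

Written out entry by entry, the computation in Theorem \ref{suff} is a completion of squares:
\begin{align*}
I-\frac{F(z)F(w)^*}{k(z,w)}={}&\big(I-F(z)\Delta^*\big)\big(I-F(w)\Delta^*\big)^*\\
&+\sum_{\alpha\ne0}b_\alpha\,F(z)\big(z^\alpha I-\bfT^\alpha\big)\big(w^\alpha I-\bfT^\alpha\big)^*F(w)^*.
\end{align*}
The weights $b_\alpha$ do not depend on $\bfT$. For the zero tuple the identity reduces to \eqref{recip}, where positivity of the kernel forces every weight to be non-negative. This explains why the zero tuple decides the existence of a characteristic function for all the others.

\end{document}
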